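\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\title{The complexity of Hecke algebras of finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\numberwithin{equation}{section}
\newenvironment{Point}[1]%
  {\refstepcounter{equation}\trivlist
   \item[\hskip\labelsep\bf\theequation\space#1]\it\ignorespaces}%
  {\endtrivlist}
\def\Case#1#2{\smallskip\noindent{\it Case #1: #2.} }
\def\Step#1#2{\smallskip\noindent{\it Step #1: #2.} }

\def\H{\mathscr H}
\def\O{\mathcal O}
\def\P{\mathcal P}
\def\M{\mathcal M}
\def\F{\mathcal F}
\def\L{\mathcal L}
\def\LH{\mathcal H}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\let\eps\varepsilon
\let\phi\varphi
\let\bar\overline
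\let\To\longrightarrow
\def\cx{\operatorname{cx}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\HH{\operatorname{HH}}
\def\Ind{\operatorname{Ind}}
\def\Res{\operatorname{Res}}
\def\Rad{\operatorname{Rad}}
\def\id{\mathrm{id}}
\def\RG{\mathrm R\Gamma}

\begin{document}

\begin{abstract}
We prove that, in characteristic zero, the complexity of the
Iwahori--Hecke algebra of any finite Coxeter group is the multiplicity
of $q$ as a root of the Poincar\'e polynomial. In particular, we obtain
a case--free proof that a multiple root forces infinite representation
type, as Uno conjectured, and that a triple root forces wild type. For
unequal parameters we find the complexity of the trivial module and
bound the complexity of each block by its defect.
\end{abstract}

\maketitle


\section{Introduction}

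The purpose of this paper is to explain why the Poincar\'e polynomial
of a finite Coxeter group governs the representation type of its Hecke
algebra. We show that the multiplicity of $q$ as a root of this
polynomial is a homological invariant: it is the rate of growth of
projective resolutions.

Let $(W,S)$ be a finite Coxeter system of rank $r$, with length
function $\ell$. Let $R$ be a commutative ring and choose units
$q_s\in R$, for $s\in S$, with $q_s=q_t$ whenever $s$ and $t$ are
conjugate. The {\sf Iwahori--Hecke algebra} $\H$ is the $R$--algebra
with basis $\{T_w\mid w\in W\}$ in which
$$T_xT_y=T_{xy}\ \text{ if }\ell(xy)=\ell(x)+\ell(y),
  \qquad (T_s-q_s)(T_s+1)=0\ \text{ for }s\in S.$$
If $w=s_1\cdots s_l$ is reduced put $q_w=q_{s_1}\cdots q_{s_l}$. The
{\sf trivial module} is $R$, with $T_w$ acting as $q_w$. When all of
the parameters are equal to $q$ we write $\H=\H_q(W)$. The
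{\sf Poincar\'e polynomial} of $W$ is
$$P_W(x)=\sum_{w\in W}x^{\ell(w)}=\prod_{i=1}^r\frac{x^{d_i}-1}{x-1},$$
where $d_1,\dots,d_r$ are the degrees of $W$. If $R$ is a field let
$m(q)$ be the multiplicity of $q$ as a root of $P_W(x)$.

The meaning of the two smallest values of $m(q)$ is known.

\begin{Point}{(Gyoja--Uno) \cite{GU}}\label{GU}
Suppose that $W$ is a Weyl group and that $R=\C$. Then $\H_q(W)$ is
semisimple if and only if $m(q)=0$.
\end{Point}

\begin{Point}{(Uno's conjecture) \cite{Uno,AM,Ariki,Miyachi}}\label{Uno}
Suppose that $W$ is a Weyl group and that $R=\C$. Then $\H_q(W)$ has
finite representation type if and only if $m(q)\le1$.
\end{Point}

The sufficiency in (\ref{Uno}) is explained by Geck's theory of Brauer
trees~\cite{Geck}. The necessity was established one type at a time: by
Uno in type $A$ and in rank two, by Ariki and Mathas~\cite{AM} and
Ariki~\cite{Ariki} in the other classical types, and by Miyachi in the
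exceptional types. Ariki also separated the tame from the wild algebras
of classical type, and again the answer is expressed in terms of
$P_W(x)$.

The {\sf complexity} $\cx M$ of a module $M$ for a finite dimensional
algebra $A$ is the least integer $c\ge0$ such that the $n$th term of
the minimal projective resolution of $M$ has dimension $O(n^{c-1})$.
The complexity $\cx A$ is the largest complexity of an $A$--module. For
the group algebra of a finite group in characteristic $p$, Quillen's
dimension theorem~\cite{Quillen} identifies it with the $p$--rank.

Benson, Erdmann and Mikaelian~\cite{BEM} computed the cohomology ring
of $\H_q(W)$ in characteristic zero when $W$ has type $A$, and when $W$
has type $B$ or $D$ and $q$ has odd order. For these algebras
Linckelmann~\cite{Linck} proved that Hochschild cohomology is finitely
generated, and Nakano and Xiang~\cite{NX} constructed support varieties
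which compute complexity. See also~\cite{Erdmann}. All of this work
depends on a reduction to tensor products of Brauer tree algebras,
which is not available in general.

Our main result is the analogue of Quillen's theorem for all finite
Coxeter groups.

\begin{Theorem}\label{main}
Suppose that $W$ is a finite Coxeter group, that $k$ is a field of
characteristic zero and that $0\ne q\in k$. Then
$$\cx\H_q(W)=\cx k=m(q).$$
Thus, if $q$ has finite order $e\ge2$ then the complexity of $\H_q(W)$
is the number of degrees of $W$ which are divisible by $e$.
\end{Theorem}

For example, $\H_{-1}(B_n)$ has complexity $n$, and $\H_q(E_8)$ has
complexity $8$ when $e=2$ and complexity $4$ when $e$ is $3$, $4$
or~$6$. The proof that $\cx k=m(q)$ makes no use of the classification
of Coxeter groups or of any decomposition number. To pass from the
trivial module to all modules we also quote the fact that generic
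degrees are polynomials.

A self--injective algebra is semisimple exactly when its complexity is
zero, and if it has finite representation type then its complexity is
at most one. So Theorem~\ref{main} contains (\ref{GU}) and the
necessity in (\ref{Uno}). The latter carries over to every field.

\begin{Corollary}\label{anyfield}
Suppose that $k$ is any field and that $q\in k$ has finite order
$e\ge2$. Let $a$ be the number of degrees of $W$ which are divisible
by~$e$.
\begin{enumerate}
\item We have $a\le\cx k\le m(q)$. Both inequalities are equalities if
the characteristic of $k$ does not divide $|W|$.
\item If $a\ge2$ then $\H_q(W)$ has infinite representation type.
\item If $a\ge3$ and $k$ is algebraically closed then $\H_q(W)$ is
wild.
\end{enumerate}
\end{Corollary}

Our arguments allow unequal parameters. The {\sf defect} of a block is
the largest order of vanishing of the Schur elements of its characters;
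see section~3. Take one indeterminate $x_s$ for each conjugacy class of
simple reflections and define $x_w$ in the same way as $q_w$.

\begin{Theorem}\label{unequal}
Suppose that $R=\C$ and that the parameters $q_s$ are arbitrary
non--zero complex numbers.
\begin{enumerate}
\item The complexity of the trivial module is the order of vanishing of
the polynomial $\sum_{w\in W}x_w$ at the point $(q_s)$.
\item The complexity of each block of $\H$ is at most its defect.
\end{enumerate}
\end{Theorem}

For the algebra $\H_{q,Q}(B_n)$ of \cite{AM}, with $q$ of order
$e\ge2$, part (i) says that
$$\cx\C=\lfloor n/e\rfloor+\#\{\,0\le i<n\mid Q=-q^{-i}\,\}.$$
If $-Q$ is a power of $q$ and $n\ge e$ then this is at least $2$, which
accounts for one of the two families of algebras of infinite type found
in~\cite{AM}. The other family comes from blocks with no one
dimensional module, and our lower bound does not apply to these. We do
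not know whether equality always holds in part (ii).

Sections~2 and~3 collect what we need about complexity and about~$\H$.
In section~4 we realise $\H$ as the stalk at the origin of a sheaf on
the orbit space of the complexified reflection representation. The
strata of this space have cycle classes in the Hochschild cohomology
of~$\H$, and all Ext groups are finitely generated over these classes.
Section~5 deforms $q$ to $q\exp(\eps)$ and uses linear equivalence of
cycles to show that $\eps$ kills these classes on the trivial module;
this gives the lower bound. Section~6 obtains the upper bound from a
theory of Brauer pairs for~$\H$ and completes the proofs.


\section{Preliminaries on complexity}

Modules are finitely generated left modules. Let $A$ be a finite
dimensional algebra over a field $k$ and put $\Sigma=A/\Rad A$. Then
$\cx M$ is the least $c\ge0$ such that
$\dim\Ext^n_A(M,\Sigma)=O(n^{c-1})$. In this form the definition
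applies to every object of the bounded derived category $D^b(A)$.

\begin{Lemma}\label{cone}
\begin{enumerate}
\item If $M$ is obtained from $M_1,\dots,M_t$ by taking finitely many
shifts, cones and direct summands then $\cx M\le\max_i\cx M_i$.
\item If $Q$ is the cone of a morphism $M\to M[n]$, with $n>0$, then
$\cx M\le\cx Q+1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Both parts follow from the long exact sequence. In (ii) it gives
$$\dim\Ext^{i+n}(M,\Sigma)\le\dim\Ext^i(M,\Sigma)
                              +\dim\Ext^{i+n+1}(Q,\Sigma),$$
and we sum these inequalities.
\end{proof}

Now let $A$ be an $R$--algebra which is free of finite rank over $R$.
Its Hochschild cohomology $\HH^*(A)=\Ext^*_{A\otimes_RA^{op}}(A,A)$ is
graded commutative. A class $\gamma\in\HH^{2j}(A)$ gives morphisms
$\gamma(M)\colon M\to M[2j]$ which are natural in $M\in D^b(A)$. So
$\gamma$ acts on $\Ext^*_A(M,N)$, and the action can be computed using
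either $\gamma(M)$ or $\gamma(N)$.

\begin{Theorem}[\protect{Bergh--Solberg~\cite{BS}}]\label{wild}
Suppose that $A$ is a finite dimensional self--injective algebra over
an algebraically closed field and that $\Ext^*_A(\Sigma,\Sigma)$ is a
finitely generated module over a subalgebra of $\HH^*(A)$ generated by
finitely many classes of even degree. If $\cx A\ge3$ then $A$ is wild.
\end{Theorem}

The next lemma is our source of lower bounds. It adapts an argument
about exponents in group cohomology due to Browder~\cite{Browder} and
Carlson~\cite{Carlson}. A {\sf lattice} is a module which is free over
the ground ring.

\begin{Lemma}\label{exponent}
Let $A$ be a symmetric algebra over $\O=k[[\eps]]$, let $M$ be an
$A$--lattice, and let $c$ be the complexity of $M/\eps M$ over
$A/\eps A$. Put $\Sigma=A/\Rad A$. Suppose that
$\gamma_1,\dots,\gamma_r\in\HH^*(A)$ have positive even degrees, that
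$\Ext^*_A(M,\Sigma)$ is finitely generated over
$k[\gamma_1,\dots,\gamma_r]$, and that $\eps\gamma_j(M)=0$ for all $j$.
Then $\eps^c\id_M$ factors through a projective $A$--module.
\end{Lemma}

\begin{proof}
As $M$ is a lattice,
$\Ext^*_A(M,\Sigma)=\Ext^*_{A/\eps A}(M/\eps M,\Sigma)$. This graded
module therefore has Krull dimension $c$. By Noether normalization it
is finitely generated over $k[\zeta_1,\dots,\zeta_c]$, where $\zeta_i$
is a homogeneous polynomial in the $\gamma_j$ of degree $n_i>0$. Note
that $\eps\zeta_i(M)=0$.

Put $Q_0=M$ and let $Q_i$ be the cone of
$\zeta_i\colon Q_{i-1}\to Q_{i-1}[n_i]$. By the long exact sequences,
$\Ext^*_A(Q_c,\Sigma)$ is finitely generated over
$k[\zeta_1,\dots,\zeta_c]$ and each $\zeta_i$ acts nilpotently on it.
Hence it is finite dimensional, and $Q_c$ is a perfect complex.

Let $E_i$ be the graded group of morphisms from $M$ to the shifts of
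$Q_i$ in the quotient of $D^b(A)$ by the perfect complexes. Then
$E_c=0$. By naturality $\eps\zeta_i$ acts as zero on $E_{i-1}$ and,
up to shifts, there is an exact sequence
$$E_{i-1}\overset{\zeta_i}\To E_{i-1}\To E_i.$$
So if $\eps^j$ kills $E_i$ then $\eps^{j+1}$ kills $E_{i-1}$. It
follows that $\eps^c$ kills $E_0$. By
\cite[Theorem~4.4.1]{Buchweitz}, the degree zero part of $E_0$ is the
quotient of $\End_A(M)$ by the maps which factor through projective
modules.
\end{proof}


\section{Results from the representation theory of $\H$}

From now on $R$ is either a field $k$ or the ring $k[[\eps]]$. General
references for this section are \cite[Chapters 7--9]{GP} and, for the
transfer maps, \cite{Jones,Du}.

For $I\subseteq S$ let $W_I$ be the parabolic subgroup, $w_I$ its
longest element, $\H_I$ its Hecke algebra and $P_I=\sum_{w\in W_I}q_w$.
The algebra $\H_I$ is symmetric with respect to the trace $\tau$ given
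by $\tau(T_w)=\delta_{w,1}$, and the dual basis is
$T_w^\vee=q_w^{-1}T_{w^{-1}}$.

Suppose that $I\subseteq J$ and let $d$ run over the minimal length
representatives of $W_J/W_I$. Then $\H_J=\bigoplus_dT_d\H_I$. We write
$P_J/P_I$ for the element $\sum_dq_d$ of $R$. Induction
$\Ind_I^J=\H_J\otimes_{\H_I}-$ is exact and preserves projective
modules, so it does not increase complexity. It is both left and right
adjoint to restriction, and the unit of the second adjunction is
\begin{equation}\label{unit}
\eta\colon M\To\Ind_I^J\Res_IM,\qquad m\mapsto\sum_dT_d\otimes T_d^\vee m.
\end{equation}

If $U$ is an $\H_J$--bimodule let
$U^I=\{u\in U\mid hu=uh\text{ for all }h\in\H_I\}$, and let $U_I$ be
the quotient of $U$ by the span of the elements $hu-uh$, for
$h\in\H_I$. The {\sf transfer} is the map
$$\tr_I^J\colon U^I\To U^J,\qquad u\mapsto\sum_dT_d\,u\,T_d^\vee.$$
It is transitive. If $U$ is $\H_J$ or $\End_R(M)$ then it commutes with
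multiplication by elements of $U^J$. The adjunctions give the following
two facts.

\begin{Point}{(Higman's criterion)}\label{Higman}
An endomorphism of an $\H_J$--module $M$ factors through $\Ind_I^JX$ if
and only if it equals $\tr_I^J(\phi)$ for an $\H_I$--endomorphism
$\phi$ of $M$ which factors through $X$.
\end{Point}

\begin{Point}{}\label{induced}
If $U=\H_J\otimes_{\H_I}U'$ for an $(\H_I,\H_J)$--bimodule $U'$ then
$u\mapsto\tr_I^J(1\otimes u)$ is a bijection $(U')^I\to U^J$. In
particular, $U^J=\tr_I^J(U^I)$.
\end{Point}

On the trivial module, $\tr_I^J(\id)$ is multiplication by $P_J/P_I$.

Part (ii) of the next lemma is a form of the exactness of the
$q$--analogue of the Coxeter complex~\cite{Mathas,LS}.

\begin{Lemma}\label{Coxeter}
Suppose that $N$ is a free $\H_J$--bimodule of finite rank.
\begin{enumerate}
\item For $I\subseteq J$ the map $\tr_\varnothing^I$ induces an
isomorphism $N_I\to N^I$.
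\item The complex
$$0\To N^J\To\bigoplus_{|K|=|J|-1}N^K\To\dots\To
   \bigoplus_{|K|=1}N^K\To N\To0,$$
in which $K\subseteq J$ and the maps are alternating sums of
inclusions, is exact except at $N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
As $N$ is also free as an $\H_I$--bimodule, in (i) we may take
$N=\H_I\otimes\H_I$. Then $h\mapsto1\otimes h$ identifies $\H_I$ with
$N_I$, and (\ref{induced}) applies.

For (ii) we may take $N=\H_J\otimes\H_J$. Let $\H_J$ act on $N$ by left
multiplication on the second factor. This action is free, with basis
$\{T_u\otimes1\}$, and it preserves each $N^K$. For $u\in W_J$ put
$K(u)=\{s\in J\mid\ell(su)<\ell(u)\}$, write $u=w_{K(u)}d$, and set
$$n_u=\tr_\varnothing^{K(u)}(T_d\otimes1)
     =\sum_{w\in W_{K(u)}}T_{wd}\otimes T_w^\vee.$$
Since the $T_w^\vee$ are invertible, the $n_u$ form another basis by
triangularity. The $n_u$ with $K\subseteq K(u)$ generate a direct
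summand of $N$ which lies in $N^K$ and has $R$--rank $|W_J|^2/|W_K|$.
By (i) this is the rank of $N^K$, so they generate $N^K$. The complex
is therefore a direct sum over $u\in W_J$, where the summand for $u$ is
$\H_J$ tensored with the complex of all subsets of $K(u)$. This is
exact unless $K(u)=\varnothing$.
\end{proof}

\begin{Point}{(Mackey decomposition) \cite[\S9.1]{GP}}\label{Mackey}
As an $\H_I$--bimodule, $\H_J=\bigoplus_d\H_IT_d\H_I$, where $d$ runs
over the minimal length representatives of $W_I\backslash W_J/W_I$.
Moreover, $\H_IT_d\H_I\cong\H_I\otimes_{\H_K}T_d\H_I$ with
$K=I\cap dId^{-1}$.
\end{Point}

If $K=I$ in (\ref{Mackey}) then conjugation by $T_d$ is an automorphism
of $\H_I$ which preserves $\tau$, and the summand is $\H_I$ twisted by
this automorphism.

We next fix a deformation of a complex Hecke algebra. Let
$\O=\C[[\eps]]$, with field of fractions $F$ and valuation $\nu$.
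Replace each parameter $q_s\in\C^\times$ by $q_s\exp(\lambda_s\eps)$,
where the $\lambda_s\in\C$ are constant on conjugacy classes. We call
this an {\sf admissible deformation} if
\begin{enumerate}
\item[(a)] each algebra $F\otimes_\O\H_I$ is split semisimple; and
\item[(b)] for $I\ne\varnothing$ the sum of the $\lambda_s$ along a
reduced expression for $w_I$ is non--zero.
\end{enumerate}
Generic Hecke algebras are split semisimple over a field containing
$\C$ and square roots of the parameters~\cite[\S9.3]{GP}. So the
deformation is admissible if the numbers $\lambda_s$ attached to the
different classes are linearly independent over $\Q$. It is also
admissible if the $q_s$ are all equal and $\lambda_s=1$ for all $s$.
When a deformation has been fixed, $\H$, $q_w$ and $P_I$ refer to the
deformed parameters, and $\bar\H=\H/\eps\H$ is the original algebra.

For an irreducible character $\chi$ of $F\otimes\H_I$ let $V_\chi$ be
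the corresponding module and $\sigma_\chi$ its {\sf Schur element}, so
that $\tau=\sum_\chi\chi/\sigma_\chi$. By a {\sf block} we mean a
primitive central idempotent. The blocks of $\bar\H_I$ lift uniquely to
blocks of $\H_I$, and we write $\chi\in b$ if $\chi(b)\ne0$. The
{\sf defect} of $b$ is
$$d(b)=\max\{\,\nu(\sigma_\chi)\mid\chi\in b\,\}.$$
In Theorem~\ref{unequal} the defect is taken for generic $\lambda_s$.

If $M$ is an $\H_I$--lattice and $\phi$ is an $\H_I$--endomorphism of
$F\otimes M$ define
$$t_I(\phi)=\sum_\chi\frac1{\sigma_\chi}
       \Tr\bigl(\phi,\Hom_{\H_I}(V_\chi,F\otimes M)\bigr)\in F.$$
This function is additive on direct sums.

\begin{Lemma}\label{trace}
\begin{enumerate}
\item If $a$ is a block of $\H_I$ and $\phi(M)\subseteq aM$ then
$\nu(t_I(\phi))\ge-d(a)$.
\item If $M$ is an $\H_J$--lattice then
$t_J(\tr_I^J\phi)=t_I(\phi)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
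In (i) only the characters in $a$ contribute, and each trace lies in
$\O$ because the eigenvalues of $\phi$ are integral over $\O$. The
Schur relations~\cite[\S7.2]{GP} say that
$\tr_\varnothing^I(\psi)=\sigma_\chi\Tr(\psi)\id$ for
$\psi\in\End_F(V_\chi)$. It follows that every $\phi$ has the form
$\tr_\varnothing^I(\psi)$ with $\psi\in\End_F(F\otimes M)$, and that
then $t_I(\phi)=\Tr(\psi)$. Now (ii) follows from the transitivity of
the transfer.
\end{proof}

Finally, we shall need the following fact about equal parameters. For
Weyl groups see \cite[\S9.3]{GP}. In general it is the statement that
finite Coxeter groups are spetsial~\cite[\S8]{Malle}.

\begin{Point}{}\label{degrees}
If $\sigma_\chi(x)$ is a Schur element of the generic one parameter
algebra $\H_x(W)$ then the generic degree $P_W(x)/\sigma_\chi(x)$ is a
polynomial in $x$.
\end{Point}


\section{Cycle classes in Hochschild cohomology}

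In this section $R$ is $k$ or $k[[\eps]]$, for any field $k$, and the
parameters are arbitrary units of $R$. We will construct classes
$\gamma_j\in\HH^{2j}(\H)$, for $1\le j\le r$, with the following
property. They play the part of the Chern classes in Venkov's proof of
finite generation for the cohomology of a finite group.

\begin{Theorem}\label{fg}
For all $\H$--modules $M$ and $M'$ the module $\Ext^*_\H(M,M')$ is
finitely generated over $R[\gamma_1,\dots,\gamma_r]$.
\end{Theorem}

We use the basic theory of constructible sheaves as in~\cite{KS}. We
write $\RG_Z$ for the derived functor of sections with support in $Z$,
regarded as a complex of sheaves, and $\LH^n_Z$ for its cohomology
sheaves. The idea of encoding parabolic induction in a sheaf on the
orbit space appears in the work of Kapranov and
Schechtman~\cite{KapSch}.

Let $V$ be the real reflection representation of $W$, let $C$ be the
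open fundamental chamber, and let $C_I$ be the face of $\bar C$ whose
points have stabilizer $W_I$. Put
$$Y=Y(W)=(V\oplus iV)/W.$$
By Chevalley's theorem $Y\cong\C^r$. Let $Y_I$ be the set of orbits
whose stabilizers are conjugate to $W_I$. This is a connected complex
submanifold of codimension $|I|$ which depends only on the conjugacy
class of $W_I$. The $Y_I$ partition $Y$, and we call them the
{\sf strata}. Let $Z_j$ be the union of the strata of codimension at
least $j$; it is closed.

The set $C+iV$ is contractible and embeds in $Y_\varnothing$, and we
use it as a base point. For $x,y\in C$ the segment from $x+iy$ to
$sx+iy$ defines a loop $b_s$. By Brieskorn's theorem~\cite{Brieskorn},
$\pi_1(Y_\varnothing)$ is generated by the $b_s$ subject only to the
braid relations. Suppose that a point of $\bar C+iV$ has stabilizer
$W_I$. Then its image has a neighbourhood $U$ in $Y$ which is the
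product of a ball and a conical neighbourhood of the origin in
$Y(W_I)$, and the standard generators of $\pi_1(U\cap Y_\varnothing)$
map to the $b_s$ with $s\in I$.

The $R$--module $N=\H\otimes_R\H$ has two commuting bimodule
structures: the {\sf outer} one, $h(x\otimes y)h'=hx\otimes yh'$, and
the {\sf inner} one,
$$h*(x\otimes y)*h'=xh'\otimes hy.$$
We form $N^I$, $N_I$ and the transfer maps using the inner structure,
which is free, and regard the results as bimodules using the outer
structure. Thus $N_I=\H\otimes_{\H_I}\H$.

Let $\L$ be the local system of $\H$--bimodules on $Y_\varnothing$ with
fibre $N$ on which $b_s$ acts by $n\mapsto T_s*n*T_s^{-1}$. Let $\P$ be
the ordinary, underived, direct image of $\L$ on $Y$. On a
neighbourhood $U$ as above we have
\begin{equation}\label{local}
\P|_U\cong\H\otimes_{\H_I}\P(W_I)\otimes_{\H_I}\H,
\end{equation}
where $\P(W_I)$ is the sheaf for $W_I$, pulled back to $U$. The stalk
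of $\P$ on $Y_I$ is $N^I$, which we identify with
$\H\otimes_{\H_I}\H$ by Lemma~\ref{Coxeter}(i). In particular the stalk
at the origin is $\H$. As $\P$ is constant along real rays,
$\RG(Y,\P)=\H$. Since
$\tr_\varnothing^S(1\otimes1)
   =\tr_\varnothing^I(\sum_dT_d\otimes T_d^\vee)$,
the map from $\RG(Y,\P)$ to the stalk on $Y_I$ is the map $\eta$
of~(\ref{unit}).

We also put $\M=\P\otimes_\H R$, where $R$ is the trivial module. This
is a sheaf of left $\H$--modules whose stalk on $Y_I$ is $\Ind_I^SR$.

The next result says that $\P$ has the same kind of local cohomology as
the constant sheaf on a manifold. The calculation in Step~2 is the one
which underlies the Salvetti complex~\cite{Salvetti}.

\begin{Proposition}\label{purity}
On $Y_I$ the sheaf $\LH^n_{Y_I}(\P)$ is zero unless $n=2|I|$, when it
is a local system with fibre $N_I$. The same holds for $\M$, with fibre
$N_I\otimes_\H R$.
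\end{Proposition}

\begin{proof}
By (\ref{local}) we may assume that $I=S$. The local cohomology of $\P$
at the origin is $H^*_c(Y,\P)$, because $\P$ is constant along real
rays. The complement of $Y_\varnothing$ has real codimension two, so
Poincar\'e duality for the complex orientation gives
$H^{2r}_c(Y,\P)=H^{2r}_c(Y_\varnothing,\L)=N_S$. We have to show that
the other groups vanish.

Suppose that a sheaf on $\R^a\times[0,\infty)^b$ is constant on each
open face. Then its compactly supported cohomology is computed by the
complex whose $n$th term is the sum of the stalks on the faces of
dimension $n$, and whose differentials are alternating sums of
generization maps. We apply this twice, using the map
$p\colon Y\to\bar C$ given by taking real parts.

\Step1{the fibres of $p$}
We have $p^{-1}(C_J)=C_J\times V/W_J$. Identify $V/W_J$ with the closed
chamber of $W_J$ in $V$. Its faces are indexed by the subsets
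$K\subseteq J$; the face for $K$ has dimension $r-|K|$, and the stalk
of $\P$ there is $N^K$. By Lemma~\ref{Coxeter}(ii), $R^np_!\P=0$ for
$n\ne r$. The sheaf $\F=R^rp_!\P$ is constant on each face $C_J$, with
stalk
$$\F_J=N\Big/\sum_{s\in J}N^{\{s\}}.$$

\Step2{the base}
We find the generization map $\F_J\to\F_\varnothing=N$. Fix
$x_0\in C_J$ and $y_0\in C$. The image of $n\in N$ in $\F_J$ is $n$
times the class of the point $x_0+iy_0$ in its fibre. We extend it to
nearby fibres by moving $x_0$ in $V$ and keeping $y_0$ fixed. Over a
point $x\in C$ close to $x_0$ this extension is supported on the orbits
of the points $wx+iy_0$, for $w\in W_J$. These are the points
$x+iw^{-1}y_0$ of the fibre $x+iV$, and the identification changes the
orientation of the fibre by $(-1)^{\ell(w)}$. If $w=s_1\cdots s_l$ is
reduced, move from $x+iy_0$ to $wx+iy_0$ along the corresponding
gallery. Each wall is crossed starting from the side which contains
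$y_0$, so this path is the succession of loops
$b_{s_1},\dots,b_{s_l}$. Summing over $w$, the generization map is
$$n\mapsto\sum_{w\in W_J}(-1)^{\ell(w)}\,T_w*n*T_w^{-1}.$$

Let $\#$ be the automorphism of $\H$ with $T_s^\#=-q_sT_s^{-1}$, and
let $\tilde N$ be $N$ with its right inner action twisted by $\#$. This
is again a free bimodule. Since
$(T_w^\vee)^\#=(-1)^{\ell(w)}T_w^{-1}$, the map above is
$\tr_\varnothing^J$ for $\tilde N$. Now $N^{\{s\}}$ consists of the
elements $n+q_s^{-1}T_s*n*T_s$, by Lemma~\ref{Coxeter}(i). Putting
$n=q_s\,m*T_s^{-1}$, these are the elements $T_s*m-m*T_s^\#$. Hence
$\F_J=\tilde N_J$, and by Lemma~\ref{Coxeter}(i) the generization map
identifies $\F_J$ with $\tilde N^J$. All of the generization maps of
$\F$ now become inclusions, so Lemma~\ref{Coxeter}(ii) shows that
$H^n_c(\bar C,\F)=0$ for $n\ne r$. Therefore $H^n_c(Y,\P)=0$ for
$n\ne2r$.

Finally, triangulating shows that the local cohomology of $\P$ is
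computed by a bounded complex of finite sums of stalks. Both the terms
and the cohomology of this complex are free right $\H$--modules, so
taking its cohomology commutes with $-\otimes_\H R$. This proves the
statement for $\M$.
\end{proof}

\begin{Corollary}\label{homs}
Let $\mathcal G$ be $\P$ or $\M$. Restriction to the strata of
codimension $j$ gives an isomorphism
$$\Hom\bigl(\mathcal G,\RG_{Z_j}\mathcal G[2j]\bigr)\cong
  \bigoplus_{Y_I,\ |I|=j}
  \Hom\bigl(\mathcal G|_{Y_I},\LH^{2j}_{Y_I}\mathcal G\bigr),$$
where the left hand side is taken in the derived category of sheaves
on $Y$. The same is true on any open subset of $Y$.
\end{Corollary}

\begin{proof}
Let $u$ be the inclusion of $Y\setminus Z_{j+1}$ and consider the
triangle
$$\RG_{Z_{j+1}}\mathcal G\To\RG_{Z_j}\mathcal G
       \To Ru_*u^*\RG_{Z_j}\mathcal G.$$
By Proposition~\ref{purity} and descending induction on $j$, the complex
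$\RG_{Z_j}\mathcal G$ has no cohomology below degree $2j$. So the left
hand side of the corollary is
$\Hom(\mathcal G,\LH^{2j}_{Z_j}\mathcal G)$. The first term of the
triangle has no cohomology below degree $2j+2$, so
$\LH^{2j}_{Z_j}\mathcal G=u_*u^*\LH^{2j}_{Z_j}\mathcal G$. The result
follows by adjunction.
\end{proof}

The local systems $\P|_{Y_I}$ and $\LH^{2|I|}_{Y_I}\P$ have fibres $N^I$
and $N_I$. We claim that $(\tr_\varnothing^I)^{-1}\colon N^I\to N_I$ is
an isomorphism of local systems. A loop in $Y_I$, pushed off into
$Y_\varnothing$, gives an element of the braid group which normalizes
$\langle b_s\mid s\in I\rangle$. Let $g$ be its image in $\H$. The
monodromy on both fibres is induced by $n\mapsto g*n*g^{-1}$.
Conjugation by $g$ preserves $\H_I$ and $\tau$, so it fixes
$\sum_{w\in W_I}T_w\otimes T_w^\vee$. Hence the monodromy commutes with
$\tr_\varnothing^I$, as claimed. The same argument with a path in place
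of a loop shows that the isomorphism depends only on the stratum, and
not on the choice of $I$.

Let $j=|I|$. Use this isomorphism on $Y_I$, and zero on the other
strata of codimension $j$. By Corollary~\ref{homs} we obtain a morphism
$$c_I\colon\P\To\RG_{Z_j}\P[2j]\To\P[2j],$$
the {\sf cycle class} of $Y_I$. It induces a morphism $\M\to\M[2j]$,
which has the same description and which we also call $c_I$. Let $c_j$
be the sum of the cycle classes of all strata of codimension $j$. We
define
$$\gamma_j\in\Hom(\H,\H[2j])=\HH^{2j}(\H)$$
to be $\RG(Y,c_j)$ or, equivalently, the stalk of $c_j$ at the origin.
Let $\gamma_j^I$ be the corresponding class for $\H_I$; it is zero if
$j>|I|$.

\begin{Proposition}\label{properties}
Suppose that $M$ is an $\H$--module.
\begin{enumerate}
\item For $I\subseteq S$ we have
$\Res_I\gamma_j(M)=\gamma_j^I(\Res_IM)$.
\item If $r>0$ then the cone of $\gamma_r(M)\colon M\to M[2r]$ is
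obtained from the modules $\Ind_I^S\Res_IM$, with $I\ne S$, by taking
finitely many shifts and cones.
\end{enumerate}
\end{Proposition}

\begin{proof}
The definition of $c_j$ is local. So, under (\ref{local}), its
restriction to $U$ is induced from the morphism $c_j$ for $W_I$, and
its stalk on $Y_I$ is
$\H\otimes_{\H_I}\gamma_j^I\otimes_{\H_I}\H$. The map $\eta$ from
global sections to this stalk commutes with $c_j$. Tensoring with $M$
gives
$$\eta\circ\gamma_j(M)
     =\Ind_I^S\bigl(\gamma_j^I(\Res_IM)\bigr)\circ\eta.$$
By the naturality of $\eta$ the left hand side equals
$\Ind_I^S(\Res_I\gamma_j(M))\circ\eta$. As $\eta$ is the unit of an
adjunction, (i) follows.

We have $Z_r=\{0\}$. By construction $\gamma_r$ is an isomorphism from
$\H$ to the local cohomology of $\P[2r]$ at the origin, followed by the
natural map to $\RG(Y,\P)[2r]$. So its cone is
$\RG(Y\setminus\{0\},\P)[2r]$. This is the cohomology of the link of
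the origin, which has a finite triangulation compatible with the
strata. It is therefore represented by a bounded complex of finite sums
of the bimodules $\H\otimes_{\H_I}\H$ with $I\ne S$. These are free
right $\H$--modules, and tensoring with $M$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fg}]
We argue by induction on $r$. If $r=0$ then $\H=R$ has finite global
dimension and there is nothing to prove. Suppose that $r>0$ and that
$I\ne S$. By induction and Proposition~\ref{properties}(i),
$$\Ext^*_\H(M,\Ind_I^S\Res_IM')\cong\Ext^*_{\H_I}(M,M')$$
is finitely generated over the Noetherian ring
$R[\gamma_1,\dots,\gamma_r]$. By Proposition~\ref{properties}(ii) so is
$\Ext^*_\H(M,Q)$, where $Q$ is the cone of $\gamma_r(M')$. Put
$E=\Ext^*_\H(M,M')$. Then $E/\gamma_rE$ embeds in $\Ext^*_\H(M,Q)$, so
it is finitely generated. As $\gamma_r$ has positive degree, lifts of
homogeneous generators of $E/\gamma_rE$ generate $E$.
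\end{proof}


\section{The lower bound}

In this section we fix an admissible deformation, so that
$R=\O=\C[[\eps]]$, and prove the following result.

\begin{Theorem}\label{lower}
The trivial $\bar\H$--module has complexity at least $\nu(P_S)$.
\end{Theorem}

The main step is a relation between cycle classes. It expresses the
fact that a multiple of each stratum is the divisor of a function on
any adjacent stratum of one dimension higher.

\begin{Proposition}\label{relation}
Suppose that $I\subsetneq J\subseteq S$. Then $(P_J/P_I)\,c_J=0$ as a
morphism $\M\to\M[2|J|]$.
\end{Proposition}

\begin{proof}
Put $j=|J|$. If $I\subseteq I'\subseteq J$ then $P_J/P_{I'}$ divides
$P_J/P_I$, so we may assume that $|I|=j-1$.

Let $X$ be the subspace of $V\oplus iV$ fixed by $W_I$ and let $G$ be
the normalizer of $W_I$. Then $Y_I=X^\circ/G$, where $X^\circ$ is the
set of points with stabilizer exactly $W_I$, and $X/G$ is the
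normalization of the closure of $Y_I$. The points fixed by $W_J$ form a
hyperplane in $X$. Let $\alpha$ be a linear form which defines it, and
put $f=\prod_{g\in G}\alpha\circ g$. This is a regular function on
$X/G$ with no zeros on $Y_I$. Every component of its divisor maps onto
the closure of $Y_J$. So the image of this divisor in $Y$ is $m$ times
the closure of $Y_J$, for some integer $m>0$.

Let $\theta\in H^1(Y_I,\Z)$ be the pull back under $f$ of a generator
of $H^1(\C^\times,\Z)$. The stratum $Y_I$ is closed in
$Y'=Y\setminus Z_j$, and on $Y'$ the morphism $c_I$ factors through
$\M|_{Y_I}$. Inserting the cup product with $\theta$ gives a morphism
$$\xi\colon\M\To\M|_{Y_I}\overset\theta\To\M|_{Y_I}[1]\To\M[2j-1]$$
on $Y'$. There is an exact sequence
\begin{equation}\label{boundary}
\Hom_{Y'}(\M,\M[2j-1])\overset\partial\To
\Hom_Y(\M,\RG_{Z_j}\M[2j])\To\Hom_Y(\M,\M[2j]).
\end{equation}
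By Corollary~\ref{homs}, $\partial\xi$ is determined by its components
on the strata $Y_K$ with $|K|=j$. We now compute these.

On a neighbourhood $U$ of a point of $Y_K$ we have
$\M=\H\otimes_{\H_K}\M(W_K)$, by (\ref{local}). On $U\cap Y'$ the
morphism $\xi$ is induced from a morphism for $\M(W_K)$, because this
is true of $c_I$ and because $\theta$ has integer coefficients. So the
component of $\partial\xi$ at this point is induced from a map from the
stalk of $\M(W_K)$ to its local cohomology. Both of these are free
$\O$--modules of rank one, and the cycle class of the origin in
$Y(W_K)$ is an isomorphism between them. As $Y_K$ is connected, it
follows that the component of $\partial\xi$ on $Y_K$ is $\mu_K$ times
the isomorphism which defines $c_K$, for some $\mu_K\in\O$.

To find $\mu_K$ we extend scalars to $F$ and multiply by the idempotent
$e_0=P_S^{-1}\sum_{w\in W}T_w$. The sheaf $e_0(F\otimes\M)$ is the
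constant sheaf $F$ on the manifold $Y$, with generic fibre spanned by
$e_0\otimes1\in\H\otimes F$. On this vector $\tr_\varnothing^L$ is
multiplication by $P_L$, for any $L\subseteq S$. Hence $c_L$ becomes
$P_L^{-1}$ times the ordinary cycle class $[Y_L]$ in local cohomology,
and $\xi$ becomes $P_I^{-1}\,\theta\cup[Y_I]$. The boundary of
$\theta\cup[Y_I]$ is, up to sign, the class of the divisor of $f$,
which is $m[Y_J]$. Therefore $\mu_K=0$ if $Y_K\ne Y_J$, and
$\mu_JP_J^{-1}=\pm mP_I^{-1}$.

By the exactness of (\ref{boundary}), $m(P_J/P_I)c_J=0$. The integer
$m$ is invertible in $\O$, so we are done.
\end{proof}

\begin{Corollary}\label{killed}
For $1\le j\le r$ we have $\eps\gamma_j(\O)=0$ in
$\Ext^{2j}_\H(\O,\O)$.
\end{Corollary}

\begin{proof}
Suppose that $J\ne\varnothing$. The element $P_J/P_I$ is the sum of the
$q_w$ over those $w\in W_J$ which have no right descent in $I$.
Inclusion--exclusion gives Solomon's identity
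$\sum_{I\subseteq J}(-1)^{|I|}P_J/P_I=q_{w_J}$. So, by
Proposition~\ref{relation},
$$\bigl(q_{w_J}-(-1)^{|J|}\bigr)\,c_J=0$$
on $\M$. By condition (b) in the definition of an admissible
deformation, the coefficient of $\eps$ in $q_{w_J}$ is non--zero. Hence
$q_{w_J}-(-1)^{|J|}$ divides $\eps$, and $\eps c_J=0$ on $\M$. Now sum
over the strata of codimension $j$ and take the stalk at the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $c$ be the complexity of the trivial $\bar\H$--module. By
Theorem~\ref{fg} and Corollary~\ref{killed}, Lemma~\ref{exponent}
applies to the lattice $\O$. So $\eps^c\id_\O$ factors through a
projective module. By (\ref{Higman}), the endomorphisms of $\O$ with
this property are the multiples of $\tr_\varnothing^S(\id)=P_S$. Hence
$c\ge\nu(P_S)$.
\end{proof}


\section{The upper bound}

It remains to bound complexity from above. If $R$ is a field and
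$J\ne\varnothing$ then Proposition~\ref{properties}(ii) and
Lemma~\ref{cone} show that
\begin{equation}\label{step}
\cx M\le1+\max_{I\subsetneq J}\cx\Res_IM
\end{equation}
for every $\H_J$--module $M$. For the trivial module this is all that
we need.

\begin{Proposition}\label{uppertrivial}
Suppose that $R=k[[\eps]]$, for any field $k$, and that $P_S\ne0$. Then
the trivial module of $\H/\eps\H$ has complexity at most $\nu(P_S)$,
where $\nu$ is the $\eps$--adic valuation.
\end{Proposition}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. Suppose that
$P_S/P_I$ is a unit for some $I\ne S$. Then $k$ is a summand of
$\Ind_I^Sk$ by (\ref{Higman}), so $\cx k\le\nu(P_I)=\nu(P_S)$.
Otherwise $\nu(P_I)<\nu(P_S)$ for all $I\ne S$, and we apply
(\ref{step}).
\end{proof}

We now fix an admissible deformation over $\O=\C[[\eps]]$ and extend
this argument to all modules.

\begin{Theorem}\label{upper}
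Suppose that $b$ is a block of $\H_J$ and that $M$ is an
$\bar\H_J$--module with $bM=M$. Then $\cx M\le d(b)$.
\end{Theorem}

The difficulty is that the restriction of $M$ may have components in
blocks of larger defect than $b$. To discard these we imitate the
Brauer pairs of the block theory of finite groups. For the theory of
vertices of $\H$--modules see~\cite{Du}.

Let $b$ be a block of $\H_J$. A {\sf Brauer pair} of $b$ is a pair
$(I,a)$, where $I\subseteq J$ and $a$ is a block of $\H_I$, such that
$$ab\notin\sum_{K\subsetneq I}\tr_K^I\bigl((\H_J)^K\bigr).$$
The only possible Brauer pair with $I=J$ is $(J,b)$. If this is a
Brauer pair then we call $b$ {\sf cuspidal}. If $(I,a)$ is a Brauer
pair of $b$ then $a$ is cuspidal, because an expression for $a$ as a
sum of transfers could be multiplied by $b$.

\begin{Lemma}\label{pairs}
Suppose that $b$ is a block of $\H_J$, that $M$ is an $\H_J$--module
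with $bM=M$, and that $I\subseteq J$. Let $(K,a)$ run over the Brauer
pairs of $b$ with $K\subseteq I$.
\begin{enumerate}
\item The module $\Res_IM$ is a summand of
$\bigoplus_{(K,a)}\Ind_K^I(aM)$.
\item If $M$ is a lattice and $\phi\in\End_{\H_I}(M)$ then
$\nu(t_I(\phi))\ge-\max_{(K,a)}d(a)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We show, by induction on $|I|$, that
$$b=\sum_{(K,a)}\tr_K^I(y_{K,a})\qquad
  \text{for some }y_{K,a}\in a(\H_J)^K.$$
Write $b=\sum_aab$, where $a$ runs over the blocks of $\H_I$. If
$(I,a)$ is a Brauer pair then the term $ab$ already has the required
form. If not, it is a sum of elements $\tr_L^I(bx)$ with
$L\subsetneq I$ and $x\in(\H_J)^L$. Substituting the expression for $b$
which we have for $L$ gives
$\tr_L^I(bx)=\sum\tr_K^I(y_{K,a'}x)$, as required.

The element $y_{K,a}$ acts on $M$ as an $\H_K$--endomorphism with image
in $aM$. So (i) follows from (\ref{Higman}). In (ii) we have
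$t_I(\phi)=\sum t_K(y_{K,a}\phi)$ by Lemma~\ref{trace}(ii), and
Lemma~\ref{trace}(i) gives the bound.
\end{proof}

\begin{Proposition}\label{defects}
Suppose that $b$ is a block of $\H_J$ and that $(I,a)$ is a Brauer pair
of $b$ with $I\ne J$. Then $d(a)\le d(b)$. If $b$ is cuspidal then
$d(a)<d(b)$.
\end{Proposition}

\begin{proof}
We use induction on $|J|$. Consider the $\H_I$--bimodule $U=ab\H_J$,
which is a summand of $a\H_J$. The twists of the block algebra $a\H_I$
are indecomposable bimodules. So, by (\ref{Mackey}) and the
Krull--Schmidt theorem, $U=U'\oplus U''$, where
\begin{itemize}
\item $U'$ is a direct sum of bimodules $a\H_IT_d$, with
$dId^{-1}=I$; and
\item $U''$ is a summand of a sum of bimodules which are induced on
the left from subalgebras $\H_K$ with $K\subsetneq I$.
\end{itemize}
If $U'=0$ then (\ref{induced}) gives
$U^I=\sum_{K\subsetneq I}\tr_K^I(U^K)$. This is impossible, because
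$ab\in U^I$ and $(I,a)$ is a Brauer pair. So $U'\ne0$.

Choose $\psi\in a$ with $\nu(\sigma_\psi)=d(a)$. Choose an
$\H_I$--lattice $X$ which becomes a lattice with character $\psi$ when
it is tensored with one of the summands $a\H_IT_d$ of $U'$. Conjugation
by $T_d$ preserves $\tau$, and hence Schur elements. So
$U'\otimes_{\H_I}X$ is a direct sum of $m\ge1$ lattices, each having an
irreducible character with Schur element $\sigma_\psi$. On this lattice
$t_I(\id)=m/\sigma_\psi$, which has valuation exactly $-d(a)$.

The lattice $U''\otimes_{\H_I}X$ lies in the block $a$. By
(\ref{Higman}) its identity map has the form
$\sum_{K\subsetneq I}\tr_K^I(\phi_K)$, so on this lattice
$t_I(\id)=\sum_Kt_K(\phi_K)$. The block $a$ is cuspidal so, by
induction, each of its Brauer pairs $(L,a')$ with $L\ne I$ has
$d(a')<d(a)$. By Lemma~\ref{pairs}(ii), applied to $a$, this sum has
valuation greater than $-d(a)$.

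Consequently, on $U\otimes_{\H_I}X=ab\Ind_I^JX$ the element $t_I(\id)$
has valuation exactly $-d(a)$. Now $F\otimes b\Ind_I^JX$ is a direct
sum of modules $V_\chi$ with $\chi\in b$. Let $t_\chi$ be the value of
$t_I$ on the endomorphism $a$ of $V_\chi$. Then $\nu(t_\chi)\ge-d(a)$
for all $\chi$, so $\nu(t_\chi)=-d(a)$ for some $\chi\in b$. Fix such a
character.

The central element $z=\tr_I^J(a)$ of $\H_J$ acts on $V_\chi$ as a
scalar $\omega\in\O$. By Lemma~\ref{trace}(ii) we have
$\omega/\sigma_\chi=t_\chi$. Hence
$$d(b)\ge\nu(\sigma_\chi)=d(a)+\nu(\omega)\ge d(a).$$
Suppose that $d(b)=d(a)$. Then $\omega$ is a unit. The centre of
$b\H_J$ is a local ring, so $zb$ has an inverse $z'$ in it. Thus
$b=\tr_I^J(az')$, and $b$ is not cuspidal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
We use induction on $|J|$, the case $J=\varnothing$ being clear.

\Case1{$b$ is not cuspidal}
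Every Brauer pair $(K,a)$ of $b$ has $K\ne J$. By induction and
Proposition~\ref{defects}, the $\bar\H_K$--module $aM$ has complexity
at most $d(a)\le d(b)$. Lemma~\ref{pairs}(i), with $I=J$, now gives
$\cx M\le d(b)$.

\Case2{$b$ is cuspidal}
Suppose that $I\subsetneq J$. Every Brauer pair $(K,a)$ of $b$ with
$K\subseteq I$ has $d(a)\le d(b)-1$, by Proposition~\ref{defects}. So
$\cx\Res_IM\le d(b)-1$, by induction and Lemma~\ref{pairs}(i). Hence
$\cx M\le d(b)$ by (\ref{step}).
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{unequal}]
For generic $\lambda_s$ the deformation is admissible and $\nu(P_S)$ is
the order of vanishing of $\sum_wx_w$ at $(q_s)$. So part (i) follows
from Theorem~\ref{lower} and Proposition~\ref{uppertrivial}. Part (ii)
is Theorem~\ref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In characteristic zero neither complexity changes under field
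extension, and $\Q(q)$ embeds in $\C$. So we may assume that $k=\C$.
Take $\lambda_s=1$ for all $s$; then $\nu(P_S)=m(q)$. By
(\ref{degrees}), every block has defect at most $m(q)$. Hence, by
Theorem~\ref{lower} and Theorem~\ref{upper},
$$m(q)\le\cx k\le\cx\H_q(W)\le m(q).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{anyfield}]
Proposition~\ref{uppertrivial}, with the parameter $q+\eps$, gives
$\cx k\le m(q)$. Put $c=\cx k$. Let $\zeta\in\C$ be a primitive $e$th
root of unity; there is a ring homomorphism $\Z[\zeta]\to k$ with
$\zeta\mapsto q$. Resolve the trivial module of $\H_\zeta(W)$ over
$\Z[\zeta]$ by finitely generated free modules. The rank of a matrix
cannot increase under specialization, so
$$\dim_\C\Ext^n_{\H_\zeta(W)}(\C,\C)
   \le\dim_k\Ext^n_{\H_q(W)}(k,k)=O(n^{c-1}).$$
By Theorem~\ref{fg}, $\Ext^*_{\H_\zeta(W)}(\C,M')$ is finitely
generated over $\Ext^*_{\H_\zeta(W)}(\C,\C)$ for every module $M'$. So
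the trivial module $\C$ has complexity at most $c$, and
Theorem~\ref{main} gives $a\le c$. If the characteristic of $k$ does
not divide $|W|=d_1\cdots d_r$ then each polynomial $x^{d_i}-1$ is
separable, so $m(q)=a$. This proves (i).

If $\H_q(W)$ has finite representation type then the syzygies of $k$,
which are indecomposable or zero, have bounded dimension. Then $c\le1$,
and (ii) follows. Part (iii) follows from (i), Theorem~\ref{fg} and
Theorem~\ref{wild}.
\end{proof}


\end{document}
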